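\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title{The Carleson--Hunt theorem on diamond fractals and Laakso spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the expansion of an $L^p$ function, $1<p<\infty$, in eigenfunctions of the Laplacian converges almost everywhere and in norm on every diamond fractal and every Laakso space. These spaces can have any dimension greater than one, including infinity, and the constant in the maximal inequality depends only on $p$. We also obtain a H\"ormander multiplier theorem of order $1/2$ and sharp $L^p$ bounds for the wave and Schr\"odinger propagators. Two further results mark the limits of this behavior. For a diffusion with a carr\'e du champ, norm convergence for one $p\neq2$ forces the martingale dimension to be one. Moreover, an arbitrarily small bi-Lipschitz deformation of a Laakso space can destroy almost everywhere convergence in $L^2$.
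\end{abstract}
\maketitle

\section{Introduction}
Separation of variables reduces the heat, wave and Schr\"odinger equations on a compact space to the expansion of the initial datum in eigenfunctions of the Laplacian. If $\{e_k\}$ is an orthonormal basis with $-\Delta e_k=\lambda_ke_k$, the partial sums of this expansion are
\begin{equation}\label{E:SR}
S_Rf=\one_{[0,R]}(\sqrt{-\Delta})f=\sum_{\lambda_k\leq R^2}\langle f,e_k\rangle e_k,
\end{equation}
and the basic question is in which sense they converge to $f$. On the circle, the theorem of Carleson and Hunt~\cite{Car66,Hun68} states that
\begin{equation}\label{E:CH}
\Big\|\sup_{R\geq 0}|S_Rf|\Big\|_p\leq C_p\|f\|_p,\qquad 1<p<\infty,
\end{equation}
which gives convergence both almost everywhere and in norm. Among manifolds this is a one-dimensional phenomenon. By Fefferman's theorem on the ball multiplier~\cite{Fef71} and transplantation~\cite{Mit74,KST82}, norm convergence fails for every $p\neq2$ on every closed manifold of dimension at least two. To our knowledge, the case $p=2$ of~\eqref{E:CH} is open even on the square torus.

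Much less is known on fractals. Strichartz~\cite{Str05} showed that large spectral gaps, as on the Sierpinski gasket, yield good convergence along a sparse sequence of values of $R$. On a space of dimension $Q$ with Gaussian heat kernel bounds, the general theory of spectral multipliers~\cite{DOS02} requires more than $Q/2$ derivatives of the multiplier, which is far from a sharp cutoff.

This paper concerns two families of inverse limits of metric graphs. The first consists of the \emph{diamond fractals}, the scaling limits of the hierarchical lattices of statistical mechanics~\cite{ADT09,HK10}. They are not volume doubling. Alonso Ruiz~\cite{AR18} found an explicit formula for their heat kernel, developed further in~\cite{AR21}, and proposed it as a tool for studying the Schr\"odinger equation and for reaching infinite dimensional spaces. The second family consists of the \emph{Laakso spaces}~\cite{Laa00}. These are the standard examples of Ahlfors $Q$-regular spaces with a Poincar\'e inequality, and hence with Gaussian heat kernel bounds, for arbitrary real $Q>1$.

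Our main result, Theorem~\ref{T:Carleson}, is that \eqref{E:CH} holds on all these spaces, for all $1<p<\infty$, with a constant that depends only on $p$. We know of no earlier example of an Ahlfors regular space of dimension greater than one with Gaussian heat kernel bounds on which \eqref{E:CH} has been proved, even for $p=2$.

The proof starts from the fact that the Laplacian splits into Dirichlet Laplacians on intervals. This splitting underlies the computations in~\cite{ADT09,RS09,AR18}, and a similar one is known for lamplighter groups~\cite{LNW08}. It does not reduce~\eqref{E:CH} to the circle. Each point lies over intervals of all sizes, and orthogonality between them is lost once $R$ may depend on the point. We separate the contribution of each interval into a direct part and its reflections at the endpoints. The direct parts add up to a conditional expectation of the classical partial sum operator along a random path. Random paths of this kind are used to prove Poincar\'e inequalities in~\cite{Laa00,CK15}, and the transfer of a maximal inequality through a conditional expectation goes back to Rota and Stein~\cite{Ste70}. The reflected parts form martingales whose successive increments depend on $R$ more and more coarsely. For such martingales we prove a maximal inequality, Lemma~\ref{L:tournament}, by running a knockout tournament among the values of $R$.

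We complement the main theorem in three directions.

The first concerns the functional calculus. Theorem~\ref{T:mult} gives the Marcinkiewicz and H\"ormander multiplier theorems in exactly their one-dimensional form. A drop of the smoothness threshold below $Q/2$ is familiar from the Heisenberg group~\cite{Heb93,MS94}; here the threshold is $1/2$ however large $Q$ is. Theorem~\ref{T:prop} shows that the wave propagator loses only a power of a logarithm on $L^p$, and that the Schr\"odinger propagator loses exactly as much as on the circle. Localized eigenfunctions are known to obstruct Strichartz estimates on the gasket~\cite{ARS25}. For estimates from $L^p$ to $L^p$ on the present spaces, they are an advantage.

The second identifies the relevant notion of dimension. Theorem~\ref{T:converse} extends the transplantation principle of~\cite{Mit74,KST82} to every strongly local regular Dirichlet form with a carr\'e du champ, with the martingale dimension in place of the dimension of the manifold.

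The third shows that almost everywhere convergence is much less stable than the multiplier theorem. By Theorem~\ref{T:unstable}, it does not follow from Gaussian heat kernel bounds and the one-dimensional multiplier theorem together.

The paper is organized as follows. Section~\ref{S:spaces} describes the spaces and their Laplacians, and Section~\ref{S:main} states the results. Section~\ref{S:function} contains the decomposition of functions and the martingale inequalities. The main theorem is proved in Section~\ref{S:partial}, and Section~\ref{S:mult} treats multipliers and propagators. Section~\ref{S:limits} proves the negative results and ends with the standard $2$-$2$ spaces.

\section{Diamond fractals and Laakso spaces as inverse limits}\label{S:spaces}
We write $\T=\R/2\pi\Z$ and $[n]=\{1,\dots,n\}$. Subsets of $\T$ and functions on $\T$ are identified with their periodic lifts to $\R$.

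\subsection{Projective limit}
The following is a special case of the construction of Barlow and Evans~\cite{BE04}.

\begin{definition}
For $i\geq1$, let $n_i\geq2$ be an integer and let $W_i\subset\T$ be finite and non-empty. Put $\Omega_k=[n_1]\times\dots\times[n_k]$. The metric graph $F_k$ is obtained from $\T\times\Omega_k$ by gluing $(\theta,w)$ to $(\theta,w')$ whenever $w_i=w_i'$ for all $i\leq k$ such that $\theta\notin W_i$. It carries the product $\mu_k$ of Lebesgue measure and the uniform probability on $\Omega_k$. Deleting the last letter maps $F_{k+1}$ onto $F_k$. We call the inverse limit $(F_\infty,\mu_\infty)$ a \emph{branched circle}.
\end{definition}

As a measure space, $F_\infty$ is $\T\times\prod_i[n_i]$. We regard $L^p(F_k)$ as a subspace of $L^p(F_\infty)$. The union of these subspaces is dense when $p<\infty$.

\begin{definition}
A branched circle is \emph{arithmetic} if there are integers $j_i\geq2$ such that, with $J_0=1$, $J_i=j_1\cdots j_i$ and $L_i=\pi/J_i$,
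\begin{equation}\label{E:arith}
L_i\Z\setminus L_{i-1}\Z\;\subseteq\; W_i\;\subseteq\; L_i\Z\qquad\text{for all }i\geq1.
\end{equation}
\end{definition}

\begin{remark}
Put $N_i=n_1\cdots n_i$. The two extreme choices in~\eqref{E:arith} are our main examples.
\begin{enumerate}[label=(\roman*),wide=0em]
\item The choice $W_i=L_i\Z$ gives the diamond fractal of~\cite{AR18} with parameters $\{j_i\}$ and $\{n_i\}$. For constant parameters its dimension is $1+\log n/\log j$. We impose no growth condition. The eigenvalue $J_i^2$ has multiplicity at least $J_iN_i$, so the eigenvalue counting function can grow faster than any power.
\item The choice $W_i=L_i\Z\setminus L_{i-1}\Z$ gives the Laakso space over the circle. Its quotient by $\theta\mapsto-\theta$ is the usual Laakso space over an interval~\cite{Laa00,RS09}, to which our upper bounds apply by restriction to even functions. If the parameters are bounded and $N_i\asymp J_i^{Q-1}$, the space is Ahlfors $Q$-regular and supports a Poincar\'e inequality~\cite{Laa00,CK15}. Its heat kernel then has two-sided Gaussian bounds~\cite{Stu96}.
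\end{enumerate}
\end{remark}

\subsection{Laplacian and gap structure}
The Dirichlet form on $F_k$ is $\E(f)=\int|\partial_\theta f|^2d\mu_k$, defined on the continuous functions that are $H^1$ on each edge.

For a finite set $\Lambda$ of positive integers, put $W_\Lambda=\bigcup_{i\in\Lambda}W_i$. Let $H_\Lambda$ be the space of functions of $(w_i)_{i\in\Lambda}$ with mean zero in each of these variables, so that $H_\emptyset$ consists of the constants. Then $L^2(\Omega_k)=\bigoplus_{\Lambda\subseteq[k]}H_\Lambda$. A function of $w$ is independent of $w_i$ exactly when its components with $i\in\Lambda$ vanish. Continuity on $F_k$ therefore means that the $H_\Lambda$-component of $f(\theta,\cdot)$ vanishes for $\theta\in W_\Lambda$.

Consequently, the generator acts on $L^2(\T)\otimes H_\Lambda$ as $\partial_\theta^2$ with Dirichlet conditions at the points of $W_\Lambda$. This description does not depend on $k$. The Laplacian $\Delta$ of $F_\infty$ is the orthogonal sum of these operators over all finite $\Lambda$. Its semigroup restricts to the heat semigroup of each $F_k$, so on diamond fractals it is the one studied in~\cite{AR18}.

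For $\Lambda\neq\emptyset$, we call the components of $\R\setminus W_\Lambda$ the \emph{gaps} of $\Lambda$. They have length at most $2\pi$. The Laplacian has a complete system of eigenfunctions formed by the exponentials $e^{\ii n\theta}$ and the periodizations of
\[
\one_I(\theta)\sin\Big(\frac{n\pi(\theta-a)}{|I|}\Big)h(w),\qquad I=(a,b)\text{ a gap of }\Lambda,\quad h\in H_\Lambda,\quad n\geq1.
\]
We call their finite linear combinations \emph{polynomials}. Each polynomial lives on some $F_k$, and polynomials are dense in $L^p(F_\infty)$ for $p<\infty$.

\begin{lemma}\label{L:levels}
In an arithmetic branched circle, every gap $I$ has a \emph{level} $i$ such that $I$ is a gap only of sets $\Lambda$ with $\max\Lambda=i$. A gap of level $i$ has length $L_i$ or $2L_i$, and each point lies in at most two gaps of level $i$.
\end{lemma}
\begin{proof}
If $\max\Lambda=i$, then $L_i\Z\setminus L_{i-1}\Z\subseteq W_\Lambda\subseteq L_i\Z$. Two consecutive points of $L_i\Z$ cannot both lie in $L_{i-1}\Z$. So a gap of $\Lambda$ either joins consecutive points of $L_i\Z$, or has length $2L_i$ and its midpoint in $L_{i-1}\Z$. In both cases $i$ is the least index for which both endpoints lie in $L_i\Z$. A point lies in at most one interval of each kind.
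\end{proof}

In particular, the spectrum of an arithmetic branched circle is discrete. Each $S_R$ has finite rank and is defined on $L^1$ by~\eqref{E:SR}.

\section{Main results}\label{S:main}
None of the constants in the upper bounds below depends on the parameters of the space.

\begin{theorem}\label{T:Carleson}
For every $1<p<\infty$ there is $C_p$ such that on every arithmetic branched circle, and in particular on every diamond fractal and every Laakso space,
\[
\Big\|\sup_{R\geq0}|S_Rf|\Big\|_p\leq C_p\|f\|_p\qquad\text{for all }f\in L^p(F_\infty).
\]
Consequently $S_Rf\to f$ almost everywhere and in $L^p$ as $R\to\infty$.
\end{theorem}

The next theorem needs no arithmetic assumption. Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ on $[1,2]$. For $m\colon[0,\infty)\to\mathbb C$ put
\[
\|m\|_{\rm Mar}=\sup|m|+\sup_{t>0}\operatorname{Var}_{[t,2t]}m,\qquad
\|m\|_{(s)}=|m(0)|+\sup_{t>0}\|\chi\, m(t\,\cdot)\|_{H^s(\R)}.
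\]
In the second norm, $m$ is understood to be continuous on $(0,\infty)$.

\begin{theorem}\label{T:mult}
Let $1<p<\infty$ and $s>1/2$. On every branched circle,
\[
\|m(\sqrt{-\Delta})\|_{p\to p}\leq C_p\|m\|_{\rm Mar}\qquad\text{and}\qquad
\|m(\sqrt{-\Delta})\|_{p\to p}\leq C_{p,s}\|m\|_{(s)}.
\]
\end{theorem}

The threshold $1/2$ cannot be lowered, because the functions of $\theta$ alone form an invariant copy of the circle.

\begin{theorem}\label{T:prop}
Let $F_\infty$ be arithmetic, let $1<p<\infty$, and put $\alpha=|\frac12-\frac1p|$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For $t\in\R$ and $R\geq2$ we have $\|e^{\ii t\sqrt{-\Delta}}S_R\|_{p\to p}\leq C_p(\log R)^\alpha$. On the diamond fractal with $j_i=n_i=2$, a matching lower bound holds for $t=2\pi/3$.
\item For $R\geq2$ we have $c_pR^\alpha\leq\sup_t\|e^{\ii t\Delta}S_R\|_{p\to p}\leq C_pR^\alpha$.
\item For $s>0$, the estimate $\|\sup_t|e^{\ii t\Delta}f|\|_2\leq C\|(1-\Delta)^{s/2}f\|_2$ holds on $F_\infty$ if and only if it holds on $\T$. In particular, by~\cite{MV08}, it holds for $s>1/3$.
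\end{enumerate}
\end{theorem}

Now let $(\E,\F)$ be any strongly local regular Dirichlet form on a space $L^2(X,\mu)$, with generator $\Delta$. Suppose that it has a carr\'e du champ, that is, its energy measures have densities $\Gamma(u,v)$, normalized by $\E(u,v)=\int\Gamma(u,v)\,d\mu$. Its \emph{index} is the supremum of those $d$ for which there are real $u_1,\dots,u_d\in\F$ such that the matrix $(\Gamma(u_a,u_b))$ is invertible on a set of positive measure. The index equals the martingale dimension of the diffusion~\cite{Hin10}. On a branched circle $\Gamma(u,v)=\partial_\theta u\,\partial_\theta v$, so the index is one.

\begin{theorem}\label{T:converse}
Suppose that the index is at least $d$. For $1<p<\infty$ and every bounded continuous $m$ on $[0,\infty)$, the norm of the Fourier multiplier $m(|\xi|)$ on $L^p(\R^d)$ is at most $\sup_{R\geq1}\|m(\sqrt{-\Delta}/R)\|_{p\to p}$. In particular, if $d\geq2$, then $\sup_R\|\one_{[0,R]}(\sqrt{-\Delta})\|_{p\to p}=\infty$ for every $p\neq2$.
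\end{theorem}

Finally, the arithmetic assumption cannot be removed from Theorem~\ref{T:Carleson}. Let $W_i^0$ be the set of odd multiples of $2^{-i}\pi$. With $n_i=2$, these sets define a Laakso space of dimension two.

\begin{theorem}\label{T:unstable}
For every $\varepsilon>0$ there is a $(1+\varepsilon)$-bi-Lipschitz homeomorphism $\varphi$ of $\T$ with the following property. On the branched circle with $n_i=2$ and $W_i=\varphi(W_i^0)$, there is $f\in L^2$ such that $\sup_R|S_Rf|=\infty$ on a set of positive measure.
\end{theorem}

The map $(\theta,w)\mapsto(\varphi(\theta),w)$ changes lengths, measure and energy by bounded factors. The space in Theorem~\ref{T:unstable} is therefore Ahlfors $2$-regular and has Gaussian heat kernel bounds. It also satisfies Theorem~\ref{T:mult}.

\section{Function spaces}\label{S:function}
Throughout Sections~\ref{S:function}--\ref{S:mult} we work on a fixed approximation $F_k$ and disregard the finitely many $\theta\in W_{[k]}$. Constants implicit in $\lesssim$ and $\asymp$ depend only on the exponents involved. For an integrable or periodic function $h$ on $\R$, we write $m(|D|)h$ for the result of applying the Fourier multiplier $m(|\xi|)$. Such operators always act in the variable $\theta$.

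\subsection{Orthogonal decomposition}
For $A\subseteq\R$, let $E_A$ be the conditional expectation on $\Omega_k$ that averages over those $w_i$ for which $W_i\cap A\neq\emptyset$. On $H_\Lambda$ it is the identity if $A\cap W_\Lambda=\emptyset$, and zero otherwise. Hence, for $I=(a,b)$,
\[
\Pi_I=(1-E_{\{a\}})(1-E_{\{b\}})E_I
\]
is the orthogonal projection onto the sum of those $H_\Lambda$ of which $I$ is a gap. Let $[\theta,y]$ denote the closed interval with endpoints $\theta$ and $y$, in either order. Checking on each $H_\Lambda$ gives
\begin{equation}\label{E:twopoint}
\sum_{I\ni\theta,\,y}\Pi_I=E_{[\theta,y]}-E_\R .
\end{equation}
For $y=\theta$, this says that $E_\R$ and the $\Pi_I$ with $I\ni\theta$ form an orthogonal resolution of the identity.

Given $f$ on $F_k$, put $f_\circ=E_\R f$. Let $f_I$ be the function on $\R\times\Omega_k$ that equals $\Pi_If$ for $\theta\in I$ and is odd about both endpoints of $I$. It has period $2|I|$. The description of $\Delta$ in Section~\ref{S:spaces} now reads
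\begin{equation}\label{E:calculus}
m(\sqrt{-\Delta})f(\theta,w)=m(|D|)f_\circ(\theta)+\sum_{I\ni\theta}m(|D|)f_I(\theta,w).
\end{equation}
The term indexed by $I$ lies in the range of $\Pi_I$. For $m(\xi)=\cos t\xi$, this is a d'Alembert formula on the fractal.

We shall use Burkholder's inequalities in the following form, see~\cite{HNVW}. Let $1<p<\infty$ and $2\leq q<\infty$. Changing the signs of scalar martingale differences changes the $L^p$ norm of their sum by at most a constant factor. Moreover, since $\ell^2(L^q)$ is a UMD space of type $2$, martingale differences $d_i$ with values in any of its subspaces satisfy
\begin{equation}\label{E:Burk}
\Big\|\,\big\|\textstyle\sum_id_i\big\|\,\Big\|_p\lesssim\Big\|\big(\sum_i\|d_i\|^2\big)^{1/2}\Big\|_p .
\end{equation}

Fix $\theta$. For points $a<\theta<b$ of $W_{[k]}$ we have
\begin{equation}\label{E:factor}
\Pi_{(a,b)}=\Pi_a^-\Pi_b^+,\qquad \Pi^-_a=E_{(a,\theta]}-E_{[a,\theta]},\qquad \Pi_b^+=E_{[\theta,b)}-E_{[\theta,b]}.
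\end{equation}
All these operators commute. As $a$ increases towards $\theta$, the $\Pi_a^-$ are the successive martingale difference operators of a filtration on $\Omega_k$. The same holds for the $\Pi_b^+$ as $b$ decreases towards $\theta$.

\begin{proposition}\label{P:LP}
For $1<p<\infty$ and $f\in L^p(F_k)$,
\[
\|f\|_p\asymp\|f_\circ\|_p+\Big\|\Big(\sum_I\one_I|f_I|^2\Big)^{1/2}\Big\|_{L^p(F_k)}.
\]
\end{proposition}
\begin{proof}
Fix $\theta$ and put $h=f(\theta,\cdot)$. By~\eqref{E:factor} and two applications of Burkholder's inequality, $\|\sum_{a,b}\epsilon_a\epsilon_b'\Pi_{(a,b)}h\|_p\lesssim\|h\|_p$ for all signs $\epsilon_a,\epsilon'_b$. Averaging over the signs with Khintchine's inequality for double sums gives
\[
\Big\|\Big(\sum_{I\ni\theta}|\Pi_Ih|^2\Big)^{1/2}\Big\|_p\lesssim\|h\|_p.
\]
Also $|E_\R h|\leq\|h\|_p$. The reverse inequality follows by duality, because the projections form an orthogonal resolution of the identity. Now integrate in $\theta$.
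\end{proof}

\subsection{A maximal inequality for martingales}
Fix $2\leq q<\infty$. For $\rho>0$, let $\mathcal P(\rho)$ be the partition of $[0,\infty)$ into the intervals $[n\rho,(n+1)\rho)$. Let $X_\rho$ be the space of functions $\phi$ on $[0,\infty)$ that are absolutely continuous on each of these intervals and for which
\[
\|\phi\|_{X_\rho}=\Big(\frac1\rho\int_0^\infty\big(|\phi(R)|^q+|\rho\,\phi'(R)|^q\big)\,dR\Big)^{1/q}
\]
is finite. Jumps at the points $n\rho$ are allowed and do not enter the norm. The space $X_\rho$ is isometric to a subspace of $L^q$.

\begin{lemma}\label{L:tournament}
Let $\rho_1,\dots,\rho_K$ be positive numbers such that each $\rho_{i+1}/\rho_i$ is an integer. Let $d_1,\dots,d_K$ be martingale differences on a finite probability space, where $d_i$ takes values in $X_{\rho_i}$. Then, for $1<p<\infty$,
\[
\Big\|\sup_{R\geq0}\Big|\sum_id_i(R)\Big|\Big\|_p\lesssim\Big\|\Big(\sum_i\|d_i\|_{X_{\rho_i}}^2\Big)^{1/2}\Big\|_p .
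\]
\end{lemma}
\begin{proof}
Write $\mathcal P_i=\mathcal P(\rho_i)$. These partitions become coarser as $i$ increases.

Suppose first that $d_i$ is real and constant on each $\omega\in\mathcal P_i$. Its norm is then the $\ell^q$ norm of its values $d_i(\omega)$. Put $Z_i=d_1+\dots+d_i$. To each $\omega\in\mathcal P_i$ we assign a \emph{winner} $c_i(\omega)\in\mathcal P_1$ contained in $\omega$. Let $c_1(\omega)=\omega$. For $i\geq2$, consider the winners $c_{i-1}(\omega')$ of the intervals $\omega'\in\mathcal P_{i-1}$ contained in $\omega$, and let $c_i(\omega)$ be the leftmost of those on which $Z_{i-1}$ is largest. This choice is predictable. Since $d_i$ is constant on $\omega$, induction shows that $Z_i$ attains its maximum over $\omega$ on $c_i(\omega)$.

Let $\mathbf e_c$ be the unit vectors of $\ell^q(\mathcal P_1)$, and define
\[
Y=\sum_{i=1}^K\ \sum_{\omega\in\mathcal P_i}d_i(\omega)\,\mathbf e_{c_i(\omega)} .
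\]
By predictability, the inner sums are martingale differences in $\ell^q(\mathcal P_1)$. Their norms are $\|d_i\|_{X_{\rho_i}}$. A winner at stage $K$ was a winner at every earlier stage, so the corresponding coordinate of $Y$ is the value of $Z_K$ on it. Hence $\sup_RZ_K(R)\leq\|Y\|_{\ell^q}$, and~\eqref{E:Burk} bounds the right-hand side. Applying this to $\pm\operatorname{Re}d_i$ and $\pm\operatorname{Im}d_i$ proves the lemma for step functions.

In general, for $\phi\in X_\rho$ let $\phi^{[\kappa]}$ be obtained by averaging $\phi$ over the intervals of $\mathcal P(2^{-\kappa}\rho)$, and set $\phi^{[-1]}=0$. Then $\phi=\sum_{\kappa\geq0}(\phi^{[\kappa]}-\phi^{[\kappa-1]})$ at every point. For $\kappa\geq1$, the $\kappa$-th term is bounded on each $\omega\in\mathcal P(2^{1-\kappa}\rho)$ by $\int_\omega|\phi'|$. H\"older's inequality therefore gives
\[
\|\phi^{[\kappa]}-\phi^{[\kappa-1]}\|_{X_{2^{-\kappa}\rho}}\leq 2\cdot2^{-\kappa(1-1/q)}\|\phi\|_{X_\rho}.
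\]
This also holds for $\kappa=0$, by Jensen's inequality. For each $\kappa$ we apply the case of step functions with the numbers $2^{-\kappa}\rho_i$, and then sum over $\kappa$.
\end{proof}

\section{Partial sums}\label{S:partial}
This section proves Theorem~\ref{T:Carleson}. Fix $1<r<\min(p,2)$, and let $q=r/(r-1)>2$ be the exponent in the definition of $X_\rho$. Write $s_R=\one_{[0,R]}(|D|)$. For integrable $h$,
\[
s_Rh(\theta)=\int_\R\frac{\sin R(\theta-y)}{\pi(\theta-y)}\,h(y)\,dy .
\]
Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$. We use two classical results, see~\cite{Gra14}. The Carleson--Hunt theorem says that $h\mapsto\sup_R|s_Rh|$ is bounded on $L^p(\R)$ and on $L^p(\T)$. The Fefferman--Stein inequality says that $M$ is bounded on $L^\tau(\R;\ell^\sigma)$ for $1<\sigma,\tau<\infty$.

Let $f$ be a polynomial on $F_k$. By the theorem on the circle, we may assume that $f_\circ=0$. For a gap $I=(a,b)$, let $I^-=(2a-b,a)$ and $I^+=(b,2b-a)$ be its mirror images, and let $3I=(2a-b,2b-a)$. By~\eqref{E:calculus}, for $\theta\in[0,2\pi]$,
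\[
S_Rf=A_R+B_R^-+B_R^++C_R,
\]
where
\[
A_R=\sum_{I\ni\theta}s_R(\one_If_I),\qquad B_R^\pm=\sum_{I\ni\theta}s_R(\one_{I^\pm}f_I),\qquad C_R=\sum_{I\ni\theta}\big(s_Rf_I-s_R(\one_{3I}f_I)\big).
\]
Only gaps that meet $[0,2\pi]$ occur, and these lie in $[-2\pi,4\pi]$. For such gaps put $g_I=\one_I|f_I|^r$. Proposition~\ref{P:LP} gives
\begin{equation}\label{E:g}
\Big\|\Big(\sum_Ig_I^{2/r}\Big)^{1/2}\Big\|_{L^p(\R\times\Omega_k)}\lesssim\|f\|_p .
\end{equation}

\subsection{The direct part}
\begin{lemma}\label{L:A}
$\|\sup_R|A_R|\|_p\lesssim\|f\|_p$.
\end{lemma}
\begin{proof}
Let $\gamma\colon\R\setminus W_{[k]}\to\Omega_k$ be the random function whose $i$-th coordinate is constant on each component of $\R\setminus W_i$, where all these constants are independent and uniformly distributed. Its graph is a path in $F_k$ that chooses a branch at random at every junction. Each $\gamma(\theta)$ is uniform on $\Omega_k$.

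Given $\gamma(\theta)$, the coordinate $\gamma_i(y)$ equals $\gamma_i(\theta)$ if $[\theta,y]$ misses $W_i$. The remaining coordinates of $\gamma(y)$ are independent and uniform. Since $f_\circ=0$, identity~\eqref{E:twopoint} yields
\[
\mathbb E\big[f(y,\gamma(y))\mid\gamma(\theta)=w\big]=\big(E_{[\theta,y]}f(y,\cdot)\big)(w)=\sum_{I\ni\theta}\one_I(y)f_I(y,w).
\]
Put $f^\gamma(y)=\one_{[-2\pi,4\pi]}(y)f(y,\gamma(y))$. Integrating against the kernel of $s_R$, we obtain
\[
A_R(\theta,w)=\mathbb E\big[s_Rf^\gamma(\theta)\mid\gamma(\theta)=w\big],\qquad \theta\in[0,2\pi].
\]
By Jensen's inequality and the Carleson--Hunt theorem on $\R$,
\[
\Big\|\sup_R|A_R|\Big\|_p^p\leq\mathbb E\int_\R\sup_R|s_Rf^\gamma|^p\,d\theta\lesssim\mathbb E\int_\R|f^\gamma|^p\,d\theta=3\|f\|_p^p.\qedhere
\]
\end{proof}

\subsection{The first reflections}
\begin{lemma}\label{L:B}
$\|\sup_R|B^\pm_R|\|_p\lesssim\|f\|_p$.
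\end{lemma}
\begin{proof}
By symmetry it suffices to treat $B_R^-$. Fix $\theta$. For $I=(a,b)\ni\theta$ and an integer $\kappa\geq0$, put $\ell=2^\kappa(\theta-a)$ and
\[
\phi_{I,\kappa}(R)=\int_{\{y\in I^-:\ \ell\leq\theta-y<2\ell\}}\frac{\sin R(\theta-y)}{\pi(\theta-y)}\,f_I(y,w)\,dy .
\]
Then $B_R^-=\sum_{\kappa\geq0}\sum_{I\ni\theta}\phi_{I,\kappa}(R)$. We estimate each $\kappa$ separately.

Let $\rho_a$ be the integer power of two with $1\leq\rho_a\ell<2$. Reflection about $a$ maps the domain of integration into $I\cap(a,a+2\ell)$. The Hausdorff--Young inequality thus gives
\[
\ell\,\|\phi_{I,\kappa}\|_{L^q(dR)}+\|\phi'_{I,\kappa}\|_{L^q(dR)}\lesssim\Big(\int_a^{a+2\ell}g_I\Big)^{1/r}.
\]
Since $1-1/q=1/r$, this means that
\begin{equation}\label{E:phi}
\|\phi_{I,\kappa}\|_{X_{\rho_a}}\lesssim\big(T_{I,\kappa}g_I(\theta)\big)^{1/r},\qquad
T_{I,\kappa}g(\theta):=\frac{\one_I(\theta)}{2^{\kappa+1}(\theta-a)}\int_a^{a+2^{\kappa+1}(\theta-a)}g .
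\end{equation}

As a function of $w$, $\phi_{(a,b),\kappa}$ lies in the range of $\Pi_a^-\Pi_b^+$. Hence the sums $d_a=\sum_b\phi_{(a,b),\kappa}$ are martingale differences as $a$ increases. In this order the powers of two $\rho_a$ do not decrease, so Lemma~\ref{L:tournament} applies. Furthermore, the vector $(d_a)_a$ is a sum over $b$ of martingale differences with values in the $\ell^2$-sum of the spaces $X_{\rho_a}$, so~\eqref{E:Burk} applies to it. With norms in $L^p(\Omega_k)$, we obtain
\[
\Big\|\sup_R\Big|\sum_{I\ni\theta}\phi_{I,\kappa}(R)\Big|\Big\|_p
\lesssim\Big\|\Big(\sum_a\|d_a\|^2_{X_{\rho_a}}\Big)^{1/2}\Big\|_p
\lesssim\Big\|\Big(\sum_{a,b}\|\phi_{(a,b),\kappa}\|^2_{X_{\rho_a}}\Big)^{1/2}\Big\|_p .
\]
Integrating in $\theta$ and using~\eqref{E:phi} gives
\begin{equation}\label{E:Bsum}
\Big\|\sup_R|B_R^-|\Big\|_p\lesssim\sum_{\kappa\geq0}\Big\|\Big(\sum_I(T_{I,\kappa}g_I)^{2/r}\Big)^{1/2}\Big\|_{L^p(\R\times\Omega_k)} .
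\end{equation}

It remains to gain decay in $\kappa$. Let $\sigma=2/r>1$, and consider the linear map $(g_I)\mapsto(T_{I,\kappa}g_I)$ on $L^\tau(\R;\ell^\sigma)$. Since $|T_{I,\kappa}g|\leq Mg$, it is bounded uniformly in $\kappa$ for each $1<\tau<\infty$. For $\tau=\sigma$ its norm is $\lesssim2^{-\kappa/\sigma}$, by Hardy's inequality and a dilation about $a$. Interpolation shows that for $\tau=p/r>1$ its norm is $\lesssim2^{-\delta\kappa}$, where $\delta=\delta(p,r)>0$. By~\eqref{E:g}, the series~\eqref{E:Bsum} is $\lesssim\|f\|_p$.
\end{proof}

\subsection{The remaining reflections}
This part contains all the jumps of $R\mapsto S_Rf$. It is the only one of the three estimates that uses the arithmetic assumption.

\begin{lemma}\label{L:C}
$\|\sup_R|C_R|\|_p\lesssim\|f\|_p$.
\end{lemma}
\begin{proof}
Fix $\theta$, and for $I\ni\theta$ put $\psi_I(R)=s_Rf_I(\theta)-s_R(\one_{3I}f_I)(\theta)$. We claim that
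\begin{equation}\label{E:psi}
\|\psi_I\|_{X_{\pi/|I|}}\lesssim\Big(\frac1{|I|}\int_Ig_I\Big)^{1/r}\leq\big(Mg_I(\theta)\big)^{1/r}.
\end{equation}
By translation and scaling we may assume that $I=(0,\pi)$. For $n\leq R<n+1$,
\[
s_Rf_I(\theta)=\int_{-\pi}^\pi\frac{\sin((n+\frac12)y)}{2\pi\sin(y/2)}\,f_I(\theta-y)\,dy .
\]
On each such interval, therefore, $\psi_I'(R)=-\frac1\pi\int_{3I}\cos(R(\theta-y))f_I(y)\,dy$. Moreover,
\begin{gather*}
\psi_I(n+\tfrac12)=\int_{-2\pi}^{2\pi}\sin\big((n+\tfrac12)y\big)\,\beta(y)f_I(\theta-y)\,dy,\\
\text{where}\qquad\beta(y)=\frac{\one_{(-\pi,\pi)}(y)}{2\pi\sin(y/2)}-\frac{\one_{(\theta-2\pi,\theta+\pi)}(y)}{\pi y}.
\end{gather*}
Because $(-\pi,\pi)\subset(\theta-2\pi,\theta+\pi)$, the singularities cancel and $\beta$ is bounded by an absolute constant. The Hausdorff--Young inequalities on $\R$ and on $\R/4\pi\Z$ now bound both $\|\psi_I'\|_{L^q}$ and $\|(\psi_I(n+\frac12))_n\|_{\ell^q}$ by a multiple of $\|f_I\|_{L^r(I)}$. This proves~\eqref{E:psi}.

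Let $d_i$ be the sum of the $\psi_I$ over the gaps $I\ni\theta$ of level $i$. By Lemma~\ref{L:levels} there are at most two such gaps, and the $d_i$ are martingale differences for the filtration generated by $w_1,w_2,\dots$. Put $\rho_i=J_i/2$. Then $\rho_{i+1}/\rho_i=j_{i+1}$ is an integer, and $\pi/|I|\in\{\rho_i,2\rho_i\}$ for gaps of level $i$. Hence $d_i$ takes values in $X_{\rho_i}$. Lemma~\ref{L:tournament} and~\eqref{E:psi} give, after integration in $\theta$,
\[
\Big\|\sup_R|C_R|\Big\|_p\lesssim\Big\|\Big(\sum_I(Mg_I)^{2/r}\Big)^{1/2}\Big\|_{L^p(\R\times\Omega_k)}.
\]
We conclude by the Fefferman--Stein inequality in $L^{p/r}(\ell^{2/r})$ and~\eqref{E:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Carleson}]
Lemmas~\ref{L:A}, \ref{L:B} and~\ref{L:C} give the maximal inequality for polynomials, with a constant that depends only on $p$. For $R\leq R_0$ there are only finitely many distinct operators $S_R$, and each is continuous on $L^p(F_\infty)$. By density, the inequality with the supremum over $R\leq R_0$ holds for all $f\in L^p$. Now let $R_0\to\infty$.

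If $f$ is a polynomial, then $S_Rf=f$ for large $R$. Almost everywhere and norm convergence for general $f$ follow from density and the maximal inequality.
\end{proof}

\section{Multipliers and propagators}\label{S:mult}
By duality and density, it suffices to prove the upper bounds on $L^p$ operator norms for $p>2$ and for polynomials $f$. Sums of integrals over gaps are taken modulo translation by $2\pi$.

\subsection{Multipliers}
Recall that a weight $V$ on $\R$ belongs to $A_1$ if $MV\leq CV$. The least such $C$ is its $A_1$ constant. Kurtz~\cite{Kur80} proved that a bounded multiplier with uniformly bounded variation on dyadic intervals acts boundedly on $L^2(\R,V\,d\theta)$ for $V\in A_2\supset A_1$. The bound depends only on these quantities and on the constant of the weight.

\begin{lemma}\label{L:weighted}
Let $V\in A_1$ and the trigonometric polynomial $h$ have a common period $T$. Let $\|m\|$ denote either $\|m\|_{\rm Mar}$ or $\|m\|_{(s)}$ with $s>1/2$. Then
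\[
\int_0^T|m(|D|)h|^2V\leq C\|m\|^2\int_0^T|h|^2V,
\]
where $C$ depends only on $s$ and the $A_1$ constant of $V$.
\end{lemma}
\begin{proof}
In the first case, replace $m(|\xi|)$ by its value at the point of $\frac{2\pi}T\Z$ nearest to $\xi$. This does not change $m(|D|)h$, and it increases $\|m\|_{\rm Mar}$ by at most an absolute factor. Let $\eta\neq0$ be a Schwartz function with compactly supported Fourier transform. For small $\varepsilon$, the new multiplier maps $\eta(\varepsilon\,\cdot)h$ to $\eta(\varepsilon\,\cdot)\,m(|D|)h$. Apply Kurtz's theorem to this function, multiply the squared inequality by $\varepsilon$, and let $\varepsilon\to0$.

In the second case, split $h$ into its mean and the parts $h_l$ with frequencies $2^l\leq|\xi|<2^{l+1}$. The first case, applied with random signs, shows that $\int_0^T|h|^2V$ is comparable to the sum of the same integrals for these parts. The same is true of $m(|D|)h$, so it suffices to treat one $h_l$.

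Let $K_l$ be the convolution kernel with symbol $\chi(2^{-l}|\xi|)m(|\xi|)$, and put $\omega_l(y)=2^l(1+2^l|y|)^{-2s}$. By Plancherel's theorem, $\int|K_l|^2/\omega_l\lesssim\|m\|_{(s)}^2$. The Cauchy--Schwarz inequality gives
\[
|m(|D|)h_l|^2=|K_l*h_l|^2\lesssim\|m\|_{(s)}^2\;\omega_l*|h_l|^2.
\]
Since $2s>1$, we have $\omega_l*V\lesssim MV\leq CV$. Integration against $V$ over a period completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mult}]
Fix $w$, and let $v\geq0$ have norm one in $L^{(p/2)'}(\T)$. Choose $1<\sigma<(p/2)'$ and put $V=(M(v^\sigma))^{1/\sigma}$. Then $V\geq v$ and $\|V\|_{L^{(p/2)'}(\T)}\lesssim1$. The $A_1$ constant of $V$ is bounded in terms of $\sigma$, by the Coifman--Rochberg lemma~\cite{Gra14}.

For a gap $I$, let $V_I$ be the extension of $V|_I$ that is even about both endpoints. Its $A_1$ constant is at most three times that of $V$. Indeed, an interval of length at most $|I|$ folds at most two-to-one onto a subinterval of $I$, and the average of $V_I$ over a longer interval is at most three times the average of $V$ over $I$. Lemma~\ref{L:weighted}, applied to $V_I$ and $f_I$, gives
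\[
\sum_I\int_I|m(|D|)f_I|^2v\lesssim\|m\|^2\sum_I\int_I|f_I|^2V\lesssim\|m\|^2\Big\|\sum_I\one_I|f_I|^2\Big\|_{L^{p/2}(\T)}.
\]
Take the supremum over $v$, raise to the power $p/2$, and average over $w$. The term $f_\circ$ is treated in the same way with the weight $V$ itself. The theorem follows from~\eqref{E:calculus} and Proposition~\ref{P:LP}, applied to both $f$ and $m(\sqrt{-\Delta})f$.
\end{proof}

\subsection{Wave and Schr\"odinger equations}
\begin{proof}[Proof of Theorem~\ref{T:prop}]
(i) The operator $e^{\ii t|D|}s_R$ is built from two translations and Riesz projections. It is therefore bounded on $L^p$ of a circle, uniformly in $t$, $R$ and the length of the circle. It annihilates $f_I$ unless the level $i$ of $I$ satisfies $J_i\leq2R$. Thus, for each $\theta$, at most $C\log R$ terms of~\eqref{E:calculus} are non-zero. By H\"older's inequality and the inclusion $\ell^2\subset\ell^p$,
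\begin{align*}
\Big\|\Big(\sum_I\one_I|e^{\ii t|D|}s_Rf_I|^2\Big)^{1/2}\Big\|_p
&\lesssim(\log R)^\alpha\Big(\sum_I\|f_I\|_{L^p(I\times\Omega_k)}^p\Big)^{1/p}\\
&\leq(\log R)^\alpha\Big\|\Big(\sum_I\one_I|f_I|^2\Big)^{1/2}\Big\|_p .
\end{align*}
Proposition~\ref{P:LP} gives the upper bound. The lower bound is proved in Section~\ref{S:22}.

(ii) The function $e^{\ii t\partial_\theta^2}s_Rf_I$ is a sine polynomial with at most $R|I|/\pi$ terms. With respect to normalized measure on $I$, its $L^p$ norm is therefore at most $C(R|I|)^\alpha$ times its $L^2$ norm, and the latter is at most $\|f_I\|_p$. Hence the gaps of level $i$ contribute at most $C(RL_i)^\alpha\|f\|_p$ to the norm of~\eqref{E:calculus}, and $f_\circ$ contributes at most $CR^\alpha\|f\|_p$. Since $L_i\leq2^{-i}\pi$, the total is $\lesssim R^\alpha\|f\|_p$.

For the lower bound we may assume $p<2$. Take $f=\sum_{1\leq n\leq R}e^{\ii n\theta}$, so that $\|f\|_p\asymp R^{1-1/p}$. By Zygmund's inequality~\cite{Zyg74}, the norms of $e^{\ii t\Delta}f(\theta)$ in $L^4(\T^2)$ and in $L^2(\T^2)$ are both comparable to $R^{1/2}$. By H\"older's inequality, so is its norm in $L^p(\T^2)$. Thus $\|e^{\ii t\Delta}f\|_p\gtrsim R^\alpha\|f\|_p$ for some $t$.

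(iii) The estimate on $F_\infty$ contains the one on $\T$. Conversely, since $f_I$ has mean zero, rescaling the estimate on $\T$ gives
\[
\Big\|\sup_t|e^{\ii t\partial_\theta^2}f_I|\Big\|_{L^2(I)}\lesssim|I|^s\,\big\||D|^sf_I\big\|_{L^2(I)}.
\]
The gaps of level $i$ therefore contribute at most $CL_i^s\|(-\Delta)^{s/2}f\|_2$, which is summable in $i$. The estimate extends from polynomials by density.
\end{proof}

\section{Obstructions to convergence}\label{S:limits}

\subsection{General Dirichlet spaces}
In the setting of Theorem~\ref{T:converse}, extend $\E$ and $\Gamma$ bilinearly to complex functions and write $\Gamma(v)=\Gamma(v,v)$. Besides the chain and Leibniz rules, we use the scalar energy image density property~\cite[Section I.7]{BH91}: for real $v\in\F$, the image of $\Gamma(v)\mu$ under $v$ is absolutely continuous.

\begin{lemma}\label{L:WKB}
Let $v\in\F$ be real, let $h\in L^2\cap L^\infty$, and let $m$ be bounded and continuous. Then, as $R\to\infty$,
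\[
e^{-\ii Rv}\,m(\sqrt{-\Delta}/R)(e^{\ii Rv}h)\longrightarrow m\big(\sqrt{\Gamma(v)}\big)h\qquad\text{in }L^2.
\]
\end{lemma}
\begin{proof}
For $\lambda>0$ put $\zeta_R=(\lambda-R^{-2}\Delta)^{-1}(e^{\ii Rv}h)$ and $z_R=e^{-\ii Rv}\zeta_R$. These functions are bounded in $L^2\cap L^\infty$, and the energy of $\zeta_R$ is $O(R^2)$. Let $\psi\in\F\cap C_c(X)$. Testing the resolvent equation with $e^{-\ii Rv}\psi$ gives
\[
\int h\psi=\lambda\int z_R\psi-\frac{\ii}R\int e^{-\ii Rv}\psi\,\Gamma(\zeta_R,v)+o(1).
\]
The functions $R^{-1}\psi z_R$ have bounded energy and tend to zero in $L^2$, so they tend to zero weakly in $\F$. Hence
\[
o(1)=\frac1R\,\E(\psi z_R,v)=\frac1R\int e^{-\ii Rv}\psi\,\Gamma(\zeta_R,v)-\ii\int\psi z_R\,\Gamma(v)+o(1).
\]
Together these identities give $\int h\psi=\int(\lambda+\Gamma(v))z_R\psi+o(1)$. Every weak$^*$ limit point of $z_R$ in $L^\infty$ therefore equals $h/(\lambda+\Gamma(v))$, and $z_R$ converges to this function weakly in $L^2$.

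It follows that the Stieltjes transforms of the spectral measures of $h$ for the operators $e^{-\ii Rv}(-R^{-2}\Delta)e^{\ii Rv}$ converge to that of its spectral measure for multiplication by $\Gamma(v)$. All these measures have mass $\|h\|_2^2$, so they converge weakly. By polarization, the convergence in the lemma holds weakly. Applying this to $|m|^2$ shows that the norms converge as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Let $K=\sup_{R\geq1}\|m(\sqrt{-\Delta}/R)\|_{p\to p}$. Choose $u=(u_1,\dots,u_d)$ such that $G=(\Gamma(u_a,u_b))$ is invertible on a set of positive measure. After a linear change of $u$, the identity matrix lies in the essential range of $G$.

Let $P(y)=\sum_\xi c_\xi e^{\ii\xi\cdot y}$ be a trigonometric polynomial with frequencies in $\varepsilon\Z^d$, and put $P_m(y)=\sum_\xi m(|\xi|)c_\xi e^{\ii\xi\cdot y}$. Given $\delta>0$, choose a set $A$ of finite positive measure on which $G$ is invertible and
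\[
\sum_\xi|c_\xi|\,\big|m(\sqrt{\xi\cdot G\xi})-m(|\xi|)\big|\leq\delta .
\]
Put $f_R=\one_AP(Ru)$. By Lemma~\ref{L:WKB} with $v=\xi\cdot u$, the function $m(\sqrt{-\Delta}/R)f_R$ differs from $\one_AP_m(Ru)$ by at most $\delta\one_A$ plus a term that tends to zero in $L^2$.

For $\xi\neq0$ we have $\Gamma(\xi\cdot u)>0$ on $A$. So the image of $\mu|_A$ under $\xi\cdot u$ is absolutely continuous, and $\int_Ae^{\ii R\xi\cdot u}d\mu\to0$. Thus $Ru$, restricted to $A$, equidistributes on the torus $\R^d/(2\pi\varepsilon^{-1}\Z^d)$. With normalized norms on this torus,
\[
\|f_R\|_p\to\mu(A)^{1/p}\|P\|_p,\qquad
\liminf_{R\to\infty}\|m(\sqrt{-\Delta}/R)f_R\|_p\geq\mu(A)^{1/p}(\|P_m\|_p-\delta).
\]
Letting $\delta\to0$ gives $\|P_m\|_p\leq K\|P\|_p$. Since this holds for every $\varepsilon$, the converse of de Leeuw's theorem~\cite[Theorem VII.3.18]{SW71} shows that $m(|\xi|)$ has multiplier norm at most $K$ on $L^p(\R^d)$.

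Suppose now that the spectral projections are uniformly bounded on $L^p$. Then so are their averages. The first part, applied to the continuous functions $\delta^{-1}\int_1^{1+\delta}\one_{[0,t]}\,dt$, shows as $\delta\to0$ that the indicator of the unit ball is a multiplier of $L^p(\R^d)$. For $d\geq2$ this forces $p=2$, by~\cite{Fef71}.
\end{proof}

\subsection{The standard 2-2 spaces}\label{S:22}
From now on $n_i=2$, $L_i=2^{-i}\pi$ and $\epsilon_i(w)=(-1)^{w_i}$. We begin with the diamond fractal.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:prop}(i)]
By duality we may assume $p<2$. Since the operator fixes constants, we may also assume that $R$ is large. Let $K$ be the largest integer such that $\eta=L_K/10$ satisfies $\eta^{-2}\leq R$. Then $K\asymp\log R$. Let $g$ be the tent function of height one on $[0,\eta]$, and put
\[
f(\theta,w)=g(\theta)\sum_{i=1}^K\epsilon_i(w).
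\]
Then $\|f\|_p\leq K^{1/2}\eta^{1/p}$.

The function $\epsilon_i$ lies in $H_{\{i\}}$, so the $i$-th term evolves in the gap $(0,L_i)$. For $t=2\pi/3$ we have $t\equiv\pm\frac23L_i$ modulo $2L_i$. By~\eqref{E:calculus}, the operator $\cos(t\sqrt{-\Delta})$ maps the $i$-th term to a function of modulus $\frac12g(|\theta-\frac23L_i|)$. These $K$ functions have disjoint supports, so
\[
\|\cos(t\sqrt{-\Delta})f\|_p\asymp(K\eta)^{1/p}.
\]
On the other hand, $\|f-S_Rf\|_2\leq R^{-1}\E(f)^{1/2}\leq2K^{1/2}\eta^{3/2}$. This error is negligible, because $\cos(t\sqrt{-\Delta})$ is a contraction of $L^2$ and $L^2\subset L^p$. As $f$ is real,
\[
\|e^{\ii t\sqrt{-\Delta}}S_Rf\|_p\geq\|\cos(t\sqrt{-\Delta})S_Rf\|_p\gtrsim K^{1/p-1/2}\|f\|_p.\qedhere
\]
\end{proof}

We end with the Laakso space. A small deformation splits its highly degenerate eigenvalues, and we can prescribe the order in which the pieces appear. We choose the order familiar from the divergent rearrangements of the Haar system due to Ul'yanov and Olevskii, see~\cite{Ole75}.

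\begin{proof}[Proof of Theorem~\ref{T:unstable}]
Call the components of $\R\setminus L_i\Z$ the \emph{$i$-intervals}. The construction has one stage for each $K\geq1$. At stage $K$, put $N=2^K-1$, choose an integer $T$ with $2^T\geq36N$, and use the levels $i_v=i_0+vT$ for $0\leq v\leq N$. Here $i_0$ is the last level of the previous stage, and $i_0=0$ if $K=1$. Put $R_K=2^{i_N}$.

\emph{Step 1: a badly ordered martingale.} Label the nodes of the binary tree with $K$ generations by $1,\dots,N$, parents before children. Walk down from the root, turning right at $v$ if $\epsilon_{i_v}=1$ and left otherwise. Let $h_v=\epsilon_{i_v}$ if the walk visits $v$, and $h_v=0$ otherwise. Then $h_v$ lies in the sum of the $H_\Lambda$ with $i_v\in\Lambda\subseteq\{i_1,\dots,i_v\}$, and $\sum_v\|h_v\|_2^2=K$.

Choose real numbers $c_1,\dots,c_N$ such that $c_u>c_v$ when $u$ is in the left subtree of $v$, and $c_u<c_v$ when $u$ is in its right subtree. Of two visited nodes, one is an ancestor of the other. Therefore
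\begin{equation}\label{E:order}
h_u(w)=1\ \text{ and }\ h_v(w)=-1\quad\Longrightarrow\quad c_u>c_v .
\end{equation}

\emph{Step 2: the deformation.} Put $c_0=0$. Let $\beta_v$ equal $c_v-c_{v-1}$, except on the leftmost $i_v$-interval of each $i_{v-1}$-interval. There we give it the constant value for which its mean over the $i_{v-1}$-interval is zero. Set $\psi_K=\sum_{v=1}^N\beta_v$.

Call $\theta\notin L_{i_N}\Z$ \emph{good} if $\operatorname{dist}(\theta,L_{i_{v-1}}\Z)>3L_{i_v}$ for $1\leq v\leq N$. The good points fill a proportion at least $1-6N2^{-T}\geq5/6$ of $\T$. For good $\theta$, let $I_v(\theta)$ be the component of $\R\setminus W^0_{i_v}$ that contains $\theta$. It consists of two $i_v$-intervals, and it lies at distance greater than $L_{i_u}$ from $L_{i_{u-1}}\Z$ for every $u\leq v$. Hence it misses $W^0_{i_u}$ for $u<v$, it lies in a single $i_0$-interval, and the mean of $\psi_K$ over it is $c_v$.

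Let $\eta=\min(\varepsilon/2,1/100)$. Choose numbers $\delta_K>0$ such that
\[
\sum_{K'\geq K}\delta_{K'}\|\psi_{K'}\|_\infty\leq\eta/R_K\qquad\text{for every }K,
\]
and define $\varphi$ by $\varphi(0)=0$ and $\varphi'=1+\sum_K\delta_K\psi_K$. This is a $(1+\varepsilon)$-bi-Lipschitz homeomorphism of $\T$. The terms of $\varphi'$ from stages before $K$ are constant on $i_0$-intervals, and those from later stages have mean zero on $i_N$-intervals. For good $\theta$ we therefore have
\begin{equation}\label{E:lengths}
\frac{|\varphi(I_v(\theta))|}{|I_v(\theta)|}=a(\theta)+\delta_Kc_v,
\end{equation}
where $a(\theta)$ does not depend on $v$. Moreover, the oscillation of $\varphi'$ on $I_v(\theta)$ is at most $2\eta/R_K$.

\emph{Step 3: the test function.} Let $I=I_v(\theta)$ for some good $\theta$, and let $A_I$ be the increasing affine map of $\varphi(I)$ onto $I$. Define $\sigma_v(x)=\sin(R_KA_I(x))$ on each such $\varphi(I)$, and $\sigma_v=0$ elsewhere. By Steps 1 and 2, the part of $\sigma_vh_v$ over $\varphi(I)$ is an eigenfunction of the deformed Laplacian. By~\eqref{E:lengths}, its frequency is $R_K/(a(\theta)+\delta_Kc_v)$. The bound on the oscillation of $\varphi'$ gives, for good $\theta$,
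\[
|\sigma_v(\varphi(\theta))-\sin R_K\theta|\leq4\pi\eta<\tfrac14 .
\]

Put $f_K=\sum_v\sigma_vh_v$, so that $\|f_K\|_2^2\leq2\pi K$. Suppose that $\theta$ is good, that $|\sin R_K\theta|\geq1/2$, and that $h_v(w)=1$ for at least $K/2$ nodes $v$. The points $(\varphi(\theta),w)$ with these properties form a set whose measure is bounded below independently of $K$. By~\eqref{E:order}, we can choose $R$ so that, at such a point, $S_R$ retains all terms with $h_v(w)=1$ and none with $h_v(w)=-1$. The retained terms have the same sign and modulus at least $1/4$. Hence $\sup_R|S_Rf_K|\geq K/8$ there.

Thus $f_K/K\to0$ in $L^2$, while $\sup_R|S_R(f_K/K)|$ does not tend to zero in measure. The deformed Laplacian has discrete spectrum, so the $S_R$ form a countable family of bounded operators. If their maximal function were finite almost everywhere for every $f\in L^2$, Banach's continuity principle would make it continuous at zero from $L^2$ to convergence in measure. This contradiction proves the theorem.
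\end{proof}

\end{document}
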